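# A short proof of the N/V-limit theorem for Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrad and Grothaus constructed equilibrium Langevin dynamics for infinitely many particles with Lennard-Jones type interaction as a limit of periodic $N$-particle systems. Their proof rests on Ruelle's superstability estimates and Georgii's variational theory of ensembles. We give a self-contained proof that uses neither. The Ruelle bound follows by deleting one particle. The grand canonical Gibbs property follows from a variance computation for inserting one particle. For the dynamics we use only a first moment of the force, which also weakens the hypotheses.

## 1. The theorem

### Setting

Fix $d\ge1$ and $\beta,\kappa>0$. We write $|\cdot|$ for the maximum norm and for the volume of a set. The potential $\phi$ on $\mathbb R^d$ is even and measurable, with $\phi(0)=\infty$. We always assume (H1), and we use (H2) only for the dynamics.

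**(H1)** $|x|^d\phi(x)\to\infty$ as $x\to0$. For some $\varepsilon>0$, the function $|x|^{d+\varepsilon}\phi(x)$ is bounded outside every neighbourhood of $0$.

**(H2)** $\phi\in W^{1,1}_{\rm loc}(\mathbb R^d\setminus\{0\})$ and $\int|\nabla\phi|e^{-\beta\phi}dx<\infty$.

For $L\ge1$ let $\mathbb T=\mathbb R^d/L\mathbb Z^d$, $V=L^d$ and $\phi_L=\sum_{k\in\mathbb Z^d}\phi(\cdot+Lk)$. For finite configurations $\gamma$ in $\mathbb T$ put
$$U(\gamma)=\sum_{\{x,y\}\subset\gamma}\phi_L(x-y),\qquad W(x,\gamma)=\sum_{y\in\gamma}\phi_L(x-y).$$
Let $Z_N=\int_{\mathbb T^N}e^{-\beta U}$, $Z_0=1$ and $z_N=NZ_{N-1}/Z_N$.

In the *canonical ensemble*, with expectation $\mathbb E_N$, the positions have density $e^{-\beta U}/Z_N$. The velocities are independent of the positions and of each other, with law $\mathfrak m=\mathcal N(0,\beta^{-1}I)$. The correlation function at a configuration $X$ of $m\le N$ points is
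$$k_N(X)=\frac{N!}{(N-m)!\,Z_N}\int_{\mathbb T^{N-m}}e^{-\beta U(X\cup Y)}\,dY,$$
and $k_N(X)=0$ if $m>N$.

An *equilibrium process* is a continuous weak solution of
$$dx_i=v_i\,dt,\qquad dv_i=-\sum_{j\ne i}\nabla\phi_L(x_i-x_j)\,dt-\kappa v_i\,dt+\sqrt{2\kappa/\beta}\,dw_i\qquad(1\le i\le N)$$
whose law at each time is the canonical ensemble.

Let $\Gamma$ be the space of sets $\gamma$ of points $p=(x,v)\in\mathbb R^d\times\mathbb R^d$ whose positions are distinct and locally finite. Write $\langle f,\gamma\rangle=\sum_{p\in\gamma}f(p)$ and $dp=dx\,\mathfrak m(dv)$. Sums over $y\in\gamma$ run over positions. The topology of $\Gamma$ is generated by the maps $\langle f,\cdot\rangle$ with $f$ bounded, continuous and of spatially bounded support. It is separable and metrizable.

Let $\gamma_B$ be the part of $\gamma$ with positions in $B$. A measurable function is *$B$-local* if it depends only on $\gamma_B$, and *local* if this holds for some open cube $B$. It is *tame* if, in addition, its modulus is at most $C+C\sum_{p\in\gamma_B}(1+|v|)$.

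Let $\mathcal D$ consist of the functions in $C_b^\infty(\mathbb R^{2d})$ with spatially bounded support. A *cylinder function* is $F=G(\langle f_1,\cdot\rangle,\dots,\langle f_r,\cdot\rangle)$ with $G\in C_b^\infty(\mathbb R^r)$ and $f_i\in\mathcal D$. The generator is
$$\mathcal LF=\sum_i\partial_iG\;b_{f_i}+\frac\kappa\beta\sum_{i,j}\partial_i\partial_jG\;\langle\nabla_vf_i\cdot\nabla_vf_j,\cdot\rangle,$$
where
$$b_f(\gamma)=\Big\langle\frac\kappa\beta\Delta_vf-\kappa v\cdot\nabla_vf+v\cdot\nabla_xf,\gamma\Big\rangle-\sum_{(x,v)\in\gamma}\ \sum_{y\in\gamma,\,y\ne x}\nabla_vf(x,v)\cdot\nabla\phi(x-y).$$

Finally, let $1\le L_n\to\infty$ and $N_n/L_n^d\to\rho\in[0,\infty)$. Let $\mu_n$ be the law on $\Gamma$ of the periodically extended canonical ensemble with these parameters.

**Theorem.** *Assume* (H1).

**(a)** *For every $\bar\rho>0$ there are $\xi,\zeta<\infty$ such that, for all $L\ge1$, $N\le\bar\rho L^d$, all $X$ and all $x\in X$,*
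$$k_N(X)\le\xi^{\#X},\qquad k_N(X)\le\zeta^{\#X}e^{-\beta W(x,X\setminus x)}.$$

**(b)** *Assume also* (H2). *Let $P_n$ be the law of the periodic extension of any equilibrium process with parameters $(L_n,N_n)$. Then $(P_n)$ is tight on $C([0,\infty),\Gamma)$. Under every accumulation point, the law of $\gamma_t$ is an accumulation point of $(\mu_n)$ independent of $t$, and*
$$F(\gamma_t)-F(\gamma_0)-\int_0^t\mathcal LF(\gamma_s)\,ds$$
*is a martingale for every cylinder function $F$.*

**(c)** *The sequence $(\mu_n)$ is tight, and along every weakly convergent subsequence the integrals of tame functions converge to those of the limit. If $\rho>0$, then $z_{N_n}$ converges to some $z=z(\phi,\beta,\rho)\in(0,\infty)$, and every accumulation point is a translation invariant, tempered, grand canonical Gibbs measure with activity $z$.*

### Previous results and what is new

The theorem is due to Conrad and Grothaus [1, Theorem 3.15, Corollary 3.17, Theorems 4.13, 4.17 and 5.1]. Numbering and comparisons refer to their 2008 preprint. Their conditions (BB), (RP) and (T) imply (H1). They extended the method that Grothaus, Kondratiev and Röckner [8] used for gradient dynamics.

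I know of no other proof of the whole theorem. Alternatives to Ruelle's estimates [15] exist in the grand canonical setting. Rebenko [14] expands in dense and dilute small cubes, and Kondratiev, Pasurek and Röckner [10] obtain moment bounds from Lyapunov functionals.

The present proof simplifies each of the three parts.

- **Part (a).** The proofs in [1, 8] import Ruelle's multiscale estimates and empty a large box. The periodic case in [1] needs a further case distinction and uniform superstability of truncated periodizations. We show that either a given particle has energy bounded below, or some particle has very large energy. Deleting that one particle closes an induction on $N$. Slowly growing weights go back to [15], and small cubes are used in [14]. The argument uses the strong repulsion assumed in [1], and is not claimed for all superstable potentials.

- **Part (b).** The proof in [1] estimates third moments of increments in a specially built complete metric. We use one $L^1$ approximation lemma for both tightness and the martingale problem. Besides (H2), [1] assumes continuity of $\phi$ and boundedness of $\nabla\phi$ away from $0$, that $\nabla\phi\in L^3(e^{-\beta\phi}dx)$, and that $|\nabla\phi|$ has a decreasing integrable majorant at infinity. We need none of these. That the last one should be unnecessary was suggested in [1, Remark 4.1(iii)].

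- **Part (c).** The proof in [1] treats odd integers $L_n$ and uses the entropy theory and variational principle of Georgii [6]. We compare the ensembles with $N$ and $N-1$ particles directly, by keeping the variance term in an inequality of Ginibre's type [7]. This works for all $L_n$ and identifies the activity.

The finite systems are an input to the theorem. Those used in [1] come from [2]. They solve the finite-dimensional martingale problem with the canonical ensemble as invariant law, so they are equilibrium processes. The appendix shows that equilibrium processes also exist under our weaker hypotheses.

No result from statistical mechanics is used without proof. We use only textbook tools: Itô's formula, the Burkholder–Davis–Gundy inequality, Kolmogorov's tightness criterion, the theorems of Prokhorov and Arzelà–Ascoli, and the ergodic theorem.

Constants $c,C>0$ depend only on $d,\phi,\beta,\kappa,\bar\rho$ and on displayed subscripts.

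## 2. The Ruelle bound

Throughout this section $N\le\bar\rho V$. By (H1), $\phi\ge-\psi$ with $\psi(x)=C(1+|x|)^{-d-\varepsilon}$. Its periodization $\psi_L$ satisfies $\psi_L\le C$ and $\int_{\mathbb T}\psi_L=\int\psi$, and
$$\phi_L(x)\ge\phi^+(x)-\psi_L(x)\qquad\text{for all }x\in\mathbb R^d.\tag{1}$$

The first lemma is due to Dobrushin and Minlos [3].

**Lemma 1.** *We have $Z_{N+1}\ge cVZ_N$. Hence $z_N\le\bar z:=\bar\rho/c$.*

*Proof.* Choose $r$ with $\bar\rho(2r)^d=1/2$, and put $I=\int_{|u|>r}|\phi|$. Given a configuration $\gamma$ of $N$ points, let $\Omega\subset\mathbb T$ be the set of points at distance more than $r$ from $\gamma$. Then $|\Omega|\ge V/2$ and $\int_\Omega|W(x,\gamma)|dx\le NI$. Jensen's inequality gives
$$\int_\Omega e^{-\beta W(x,\gamma)}dx\ge\tfrac12Ve^{-2\beta\bar\rho I}.$$
Multiply by $e^{-\beta U(\gamma)}$ and integrate over $\gamma$. ∎

Partition $\mathbb T$ into cubic *cells* of side $\delta\le1$. For cells $Q,R$ whose centres are at torus distance $r$, put $\omega(Q,R)=(1+r)^{\varepsilon/2}$. The triangle inequality gives
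$$\omega(Q_0,R)\le\omega(Q_0,Q)\,\omega(Q,R).$$
Call $W(y,\gamma\setminus y)$ the *energy* of the particle $y\in\gamma$.

**Lemma 2.** *There are $D,\delta_0>0$, depending only on $d$ and $\phi$, with the following property. Let $\delta\le\delta_0$, let $\gamma$ be a finite configuration, and let $x\in\gamma$ lie in the cell $Q_0$. Then either*

1. *$x$ has energy at least $-D\delta^{-d}$, or*
2. *there is an occupied cell $Q$ in which every particle has energy at least $\delta^{-d}\omega(Q_0,Q)$.*

*Proof.* Let $n_R$ be the number of particles in the cell $R$. Suppose that $y\in Q$ and that $n_R\le s\,\omega(Q,R)$ for all $R$. The functions $\psi(u)$ and $(1+|u|)^{\varepsilon/2}$ change by bounded factors when $u$ moves by at most $1$. Comparing the contribution of each cell with an integral over that cell gives
$$\sum_{u\in\gamma}\psi_L(y-u)\le Cs\delta^{-d}\int_{\mathbb R^d}\psi(u)(1+|u|)^{\varepsilon/2}du=:Ds\delta^{-d}.\tag{2}$$
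The constant $D$ does not depend on $\delta$ or $L$. By (H1) we can choose $\delta_0\le1$ so that $\phi(u)\ge2(D+1)\delta^{-d}$ whenever $|u|\le\delta\le\delta_0$.

Let $Q$ maximize $n_Q/\omega(Q_0,Q)$. If the maximum is at most $1$, apply (2) at $x\in Q_0$ with $s=1$. This gives the first alternative.

Otherwise $n_Q>\omega(Q_0,Q)\ge1$, so $n_Q\ge2$. By maximality,
$$n_R\le n_Q\frac{\omega(Q_0,R)}{\omega(Q_0,Q)}\le n_Q\,\omega(Q,R)\qquad\text{for all }R.$$
By (1), and by (2) with $s=n_Q$, every particle in $Q$ has energy at least
$$2(D+1)\delta^{-d}(n_Q-1)-D\delta^{-d}n_Q\ \ge\ \delta^{-d}n_Q\ \ge\ \delta^{-d}\omega(Q_0,Q).\qquad∎$$

**Proof of (a).** Put $E_Q=\delta^{-d}\omega(Q_0,Q)$. For every $L$ and $Q_0$,
$$\sum_Q\delta^de^{-\beta E_Q}\le\int_{\mathbb R^d}\exp\Big(-\beta\delta^{-d}\big(\tfrac{1+|u|}2\big)^{\varepsilon/2}\Big)du.$$
The right side tends to $0$ with $\delta$. Fix $\delta_1\le\delta_0$ such that it is at most $1/(2\bar z)$ for $\delta\le\delta_1$. Take $\delta=L/\lceil L/\delta_1\rceil\in[\delta_1/2,\delta_1]$. Then choose $\xi$, independent of $L$, with
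$$\xi\ge\delta^{-d},\qquad\xi\ge2\bar ze^{\beta D\delta^{-d}}.$$

We prove by induction on $N$ that $k_N(X)\le\xi^m$ for all $X$, where $m=\#X$. This is trivial if $m=0$ or $m>N$, and so for $N=0$. Otherwise consider the integral over $Y$ that defines $k_N(X)$, and write $\gamma=X\cup Y$. The identity $U(\gamma)=U(\gamma\setminus y)+W(y,\gamma\setminus y)$ gives two deletion rules.

- The $Y$ for which a specified $y\in X$ has energy at least $E$ contribute at most
$$z_Ne^{-\beta E}k_{N-1}(X\setminus y)\le\bar ze^{-\beta E}\xi^{m-1}.$$
- The $Y$ for which some $y\in Y\cap Q$ has energy at least $E$ contribute at most
$$z_Ne^{-\beta E}\delta^dk_{N-1}(X)\le\bar ze^{-\beta E}\delta^d\xi^m.$$
Here we sum over the $N-m$ possible labels of $y$ and integrate $y$ over $Q$.

Fix $x\in X$ and apply Lemma 2. In the first alternative, delete $x$. In the second, delete a fixed point of $X\cap Q$ if there is one, and a point of $Y\cap Q$ otherwise. Since $\xi^{m-1}\le\delta^d\xi^m$,
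$$k_N(X)\le\bar ze^{\beta D\delta^{-d}}\xi^{m-1}+\bar z\,\xi^m\sum_Q\delta^de^{-\beta E_Q}\le\xi^m.$$
This proves the first bound.

For $g\ge0$, expanding the product now gives
$$\frac{N!}{(N-m)!Z_N}\int e^{-\beta U(X\cup Y)}\prod_{y\in Y}(1+g(y))\,dY=\sum_{j\ge0}\frac1{j!}\int_{\mathbb T^j}k_N(X\cup Y')\prod_{y\in Y'}g(y)\,dY'\le\xi^me^{\xi\int g}.\tag{3}$$
In $k_N(X)$, extract the factor $z_Ne^{-\beta W(x,X\setminus x)}$. Bound $e^{-\beta W(x,Y)}$ by $\prod_{y\in Y}(1+g(y))$, where $g=e^{\beta\psi_L(x-\cdot)}-1$ satisfies $\int_{\mathbb T} g\le C$. Applying (3) to $N-1$ and $X\setminus x$ yields
$$k_N(X)\le\bar ze^{C\xi}\xi^{m-1}e^{-\beta W(x,X\setminus x)},$$
which is the second bound. ∎

Taking the geometric mean over $x\in X$ gives the form $k_N(X)\le\zeta^me^{-2\beta U(X)/m}$, also stated in [1]. We record two further consequences. The first is (3) with $X=\emptyset$, and the second follows from (a) and (1):
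$$\mathbb E_N\,e^{-2\beta W(x,\gamma)}\le\mathbb E_N\,e^{2\beta\sum_{y\in\gamma}\psi_L(x-y)}\le C,\tag{4}$$
$$k_N(\{x,y\})\le Ce^{-\beta\phi(x-y)}\qquad\text{for all representatives }x,y\in\mathbb R^d.\tag{5}$$

## 3. Passing to the limit at a fixed time

Take $\bar\rho>2\sup_nN_n/L_n^d$. Let $\pi$ be the Poisson law on $\Gamma$ with intensity $\xi\,dp$. Put
$$S[f,g](\gamma)=\sum_{(x,v)\in\gamma}\ \sum_{y\in\gamma,\,y\ne x}f(x,v)\,g(x-y).$$
We always take $g$ to vanish on the countable set $\bigcup_nL_n\mathbb Z^d\setminus\{0\}$, so that a particle is never paired with its own copies. We choose an odd version of $\nabla\phi$ with this property.

For an open cube $B$, the law $\nu=\mu_n$ satisfies
$$\nu(F)\le e^{\xi|B|}\pi(F)\qquad\text{for $B$-local }F\ge0,\tag{6}$$
$$\nu(S[1_B,g])\le C|B|\int ge^{-\beta\phi}\qquad\text{for }g\ge0,\tag{7}$$
where in (6) we require that $L_n$ exceed the side of $B$. For (6), the density for finding exactly the positions $X$ in $B$ is at most $k_N(X)\le\xi^{\#X}$, while under $\pi$ it equals $e^{-\xi|B|}\xi^{\#X}$. For (7), the left side equals $\int_B\int_{\mathbb R^d}g(x-y)k_N(\{x,y\})\,dy\,dx$, and (5) applies.

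Choose $0\le h_j\in C_c^\infty(\mathbb R^d)$ with $h_j=1$ on $\{|x|\le j\}$. Put
$$e_j(x,v)=h_j(x)\sqrt{1+v\cdot v},\qquad\chi(u)=(|u|^{-1}-1)^+,\qquad H_j=\langle e_j,\cdot\rangle+S[h_j,\chi].$$
A bound on $H_j$ bounds the number, the speeds and the inverse mutual distances of the particles in $\{|x|\le j\}$. By a diagonal argument, every set
$$\{\gamma:H_j(\gamma)\le c_j\text{ for all }j\ge j_0\}\tag{8}$$
is relatively compact in $\Gamma$. The intensity of $\mu_n$ is at most $\bar\rho\,dp$, so (7) gives $\sup_n\mu_n(H_j)<\infty$. Hence $(\mu_n)$ is tight.

Let $\mathcal M$ be its set of accumulation points, and put
$$\|F\|=\limsup_n\mu_n(|F|)+\sup_{\mu\in\mathcal M}\mu(|F|).$$
Call $F$ *approximable* if $\inf\|F-F'\|=0$, the infimum being over bounded continuous $F'$. Approximable functions form a vector space that is stable under multiplication by bounded continuous functions. They satisfy $\mu_n(F)\to\mu(F)$ along every subsequence with $\mu_n\to\mu$.

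**Lemma 3.** *Every $\mu\in\mathcal M$ satisfies (6) and (7). The following functions are approximable:*

1. *local functions in $L^1(\pi)$;*
2. *$S[f,g]$, if $f$ is bounded with spatially bounded support and $\int|g|e^{-\beta\phi}<\infty$.*

*Proof.* Consider the bounded continuous functions of finitely many $\langle f_i,\cdot\rangle$ with $f_i\in C_c(B\times\mathbb R^d)$. By the monotone class theorem, they are dense among the $B$-local functions in $L^1$ of any finite measure. For the nonnegative ones, (6) passes to the limit $\mu$. It extends to all $B$-local $F\ge0$ by density in $L^1(\mu+\pi)$ and monotone convergence. Thus $\|F\|\le2e^{\xi|B|}\pi(|F|)$ for $B$-local $F$, and density in $L^1(\pi)$ proves item 1.

If $g$ is bounded with bounded support, then $S[f,g]$ falls under item 1. So (7) passes to the limit for such $g$, and then holds for all $g\ge0$ by monotone convergence. Hence $\|S[f,g]\|\le C_f\int|g|e^{-\beta\phi}$, and truncating $g$ proves item 2. ∎

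Tame functions lie in $L^1(\pi)$, so the first sentence of (c) is proved.

*Remark.* In [1], part (c) is stated for the configuration restricted to the centred period cube. This changes nothing. The restricted laws are tight by the same bound, and they agree with $\mu_n$ on each local function for large $n$. They satisfy (6) for every $B$. On the set of laws with this property, the density argument above shows that integrals of tame functions are weakly continuous. So the restricted laws are relatively compact in the topology generated by tame functions, with the same accumulation points.

## 4. The dynamics: proof of (b)

Write $E_n$ for expectation with respect to the $n$th process. Let $f\in\mathcal D$ or $f=e_j$. By (H2) and Lemma 3, $b_f$ is approximable, and therefore so is $\mathcal LF$ for every cylinder function $F$. The force sums converge absolutely almost surely by (7). By (6), the choice of version of $\nabla\phi$ does not matter under any $\mu\in\mathcal M$.

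**Step 1: particles stay apart.** Let $g_0(u)=|u|^{-2}1_{\{|u|<1\}}$. Then $\chi\le g_0$, and $\int g_0e^{-\beta\phi}<\infty$ by (H1). Let $B$ contain the support of $h_j$.

Consider two particles $(x_t,v_t)$ and $(x'_t,v'_t)$ of the periodic extension. Positions are $C^1$ in time. Hence $h_j(x_t)(\chi\wedge K)(x_t-x'_t)$ is locally Lipschitz in $t$, and its derivative is bounded in modulus by
$$C_j1_B(x_t)\,(|v_t|+|v'_t|)\,g_0(x_t-x'_t).$$
Integrate in time, sum over pairs and let $K\to\infty$. At each time the law is $\mu_n$, and velocities are independent of positions. So (7) gives
$$\sup_nE_n\sup_{t\le T}S[h_j,\chi](\gamma_t)\le C_j(1+T).\tag{9}$$
In this computation pairs are labelled and $\chi(0)=\infty$. Thus particles never collide, and $P_n$ is indeed a law on $C([0,\infty),\Gamma)$. This use of stationarity goes back at least to Lanford [11].

**Step 2: the real processes $\langle f,\gamma_t\rangle$ are tight.** We may ignore finitely many $n$. So assume that the spatial support of $f$ lies in a cube of side less than $L_n$, which then contains at most one copy of each particle. Itô's formula gives
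$$\langle f,\gamma_t\rangle=\langle f,\gamma_0\rangle+\int_0^tb_f(\gamma_s)\,ds+M_t,\qquad[M]_t=\frac{2\kappa}\beta\int_0^t\langle\nabla_vf\cdot\nabla_vf,\gamma_s\rangle\,ds.$$
The initial values are bounded in $L^1$. The Burkholder–Davis–Gundy inequality and (6) give $E_n|M_t-M_s|^4\le C_f|t-s|^2$, so the martingales are tight by Kolmogorov's criterion.

For the drift, let $F'$ be any bounded function. Then
$$E_n\sup_{s\le t\le T,\ t-s\le\theta}\Big|\int_s^tb_f(\gamma_r)\,dr\Big|\le\theta\sup|F'|+T\mu_n(|b_f-F'|).\tag{10}$$
Since $b_f$ is approximable, the left side tends to $0$ when we take $\limsup_n$ and then let $\theta\to0$. So the drift terms are tight as well.

**Step 3: $(P_n)$ is tight.** This is the standard compact containment argument (compare [9]). Choose $f_1,f_2,\dots\in C_c^\infty(\mathbb R^{2d})$ such that the $\langle f_k,\cdot\rangle$ separate the points of $\Gamma$. Let $\eta>0$. By (9) and Step 2, there are constants $c_j$ and compact sets $\mathcal K_k\subset C([0,\infty),\mathbb R)$ such that, for every $n$, with probability at least $1-\eta$,
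$$\sup_{t\le j}H_j(\gamma_t)\le c_j\ \text{ for all }j,\qquad\langle f_k,\gamma_\cdot\rangle\in\mathcal K_k\ \text{ for all }k.$$
Up to any time $T$, such paths stay in a set of the form (8). On its compact closure, the continuous injection $\gamma\mapsto(\langle f_k,\gamma\rangle)_k\in\mathbb R^{\mathbb N}$ has a uniformly continuous inverse. The paths are therefore equicontinuous on $[0,T]$. By Arzelà–Ascoli they form a relatively compact set.

**Step 4: the martingale problem.** Let $P_n\to P$ along a subsequence. Along it, $\mu_n$ converges to some $\mu\in\mathcal M$, which is the law of every $\gamma_t$ under $P$.

Let $s<t$, and let $\Psi$ be a bounded continuous function of the path up to time $s$. For large $n$, Itô's formula gives
$$E_n\Big[\Psi\cdot\Big(F(\gamma_t)-F(\gamma_s)-\int_s^t\mathcal LF(\gamma_r)\,dr\Big)\Big]=0.$$
Replace $\mathcal LF$ by a bounded continuous $F'$. The integrand becomes bounded and continuous, so its expectation converges to that under $P$. In the limit, the errors made under $P_n$ and $P$ total at most $(t-s)\sup|\Psi|\,\|\mathcal LF-F'\|$, which is arbitrarily small. Hence the identity holds under $P$, and (b) follows. ∎

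## 5. The Gibbs property: end of the proof of (c)

For a configuration $\gamma$ in $\mathbb T$, define the insertion integral (Widom [16])
$$A(\gamma)=\int_{\mathbb T}e^{-\beta W(x,\gamma)}dx.$$
By Lemma 1 and (4),
$$cV\le\mathbb E_{N-1}A=Z_N/Z_{N-1}\le CV.\tag{11}$$
If the last particle of the $N$-particle ensemble is deleted, the others have density $A/\mathbb E_{N-1}A$ with respect to the $(N-1)$-particle ensemble. Our aim is therefore to show that
$$\sigma_N^2:=\operatorname{Var}_{N-1}(A)/(\mathbb E_{N-1}A)^2$$
tends to $0$.

Put $q_L(N)=\log(Z_N/N!)$, so that $q_L(N-1)-q_L(N)=\log z_N$. By (11), $|q_L(N)|\le CV$. The next lemma is classical (see Fisher and Lebowitz [4]), and we include a proof by the usual corridor argument.

**Lemma 4.** *There is a concave function $\bar q:(0,\infty)\to\mathbb R$ such that $q_L(N)/L^d\to\bar q(\rho)$ whenever $L\to\infty$ and $N/L^d\to\rho>0$.*

*Proof.* Take $\bar\rho$ larger than all densities involved. Define $U^0$ and $q^0_\ell(N)$ like $U$ and $q_\ell(N)$, but in the cube $\Lambda=[0,\ell)^d$ with the unperiodized potential. Jensen's inequality and (a) give
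$$q^0_\ell(N)-q_\ell(N)=\log\mathbb E_Ne^{\beta(U-U^0)}\ge-\beta\xi^2\int_\Lambda\int_{\Lambda^c}\psi(x-y)\,dy\,dx=-o(\ell^d).\tag{12}$$

Take a sequence with $\ell\to\infty$, $N/\ell^d\to\rho_1>0$ and $N'/\ell^d\to\rho_2>0$. Take another with $L\to\infty$ and $M/L^d\to(\rho_1+\rho_2)/2$.

Fix $\eta>0$ and a large $\ell$. The torus of side $L$ contains $2K$ cubes of side $\ell$ at mutual distance at least $\eta\ell$, where $2K\sim L^d/((1+\eta)\ell)^d$ as $L\to\infty$. Put $N$ particles in each of $K$ cubes and $N'$ in each of the others. By (H1), the interaction of a particle with all other cubes, periodic copies included, is at most $C_\eta\ell^d\ell^{-d-\varepsilon}$.

For large $L$ we have $K(N+N')\le M$, and adding each missing particle lowers $q_L$ by at most $\log\bar z$. Therefore
$$q_L(M)\ge K\big(q^0_\ell(N)+q^0_\ell(N')\big)-C_\eta\ell^{-\varepsilon}L^d-\big(M-K(N+N')\big)\log\bar z.$$
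Divide by $L^d$. Let $L\to\infty$, then $\ell\to\infty$ using (12), and then $\eta\to0$. This gives
$$\liminf\frac{q_L(M)}{L^d}\ge\limsup\frac{q_\ell(N)+q_\ell(N')}{2\ell^d}.$$
The case $N=N'$ shows that the limit $\bar q$ exists. The general case shows that it is midpoint concave. Being locally bounded, it is concave. ∎

**Lemma 5.** *Let $L\to\infty$ and $N/V\to\rho>0$. Then $\bar q$ is differentiable at $\rho$, $z_N\to z:=e^{-\bar q'(\rho)}$, and $\sigma_N\to0$.*

*Proof.* Let $\rho V/2\le M\le2\rho V$. Inserting two particles gives
$$\frac{Z_{M+1}}{Z_{M-1}}=\iint e^{-\beta\phi_L(x-y)}\,\mathbb E_{M-1}\big[e^{-\beta W(x,\gamma)-\beta W(y,\gamma)}\big]dx\,dy\ \ge\ \mathbb E_{M-1}A^2-CV.$$
Indeed, the expectation in the integral is at most $C$ by (4), and
$$\int_{\mathbb T}(1-e^{-\beta\phi_L})^+\le\int_{\mathbb R^d}\min(1,\beta|\phi|)<\infty.$$
Dividing by $(\mathbb E_{M-1}A)^2$ and using (11), we get
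$$\frac{M+1}M\cdot\frac{z_M}{z_{M+1}}=\frac{Z_{M+1}Z_{M-1}}{Z_M^2}\ge1+\sigma_M^2-\frac CV.$$
Hence, for large $V$,
$$\log z_{M+1}\le\log z_M-\log(1+\sigma_M^2)+C_\rho/V.\tag{13}$$

Thus $\log z_M$ can rise only slowly, while a large variance makes it drop. Concavity rules out such a drop, as we now show. Let $m=\lfloor\eta V\rfloor$ with $0<\eta<\rho/2$. By (13),
$$\log z_N\le\frac1m\sum_{j=0}^{m-1}\log z_{N-j}+C_\rho\eta=\frac{q_L(N-m)-q_L(N)}m+C_\rho\eta,$$
$$\log z_{N+1}\ge\frac1m\sum_{j=1}^m\log z_{N+j}-C_\rho\eta=\frac{q_L(N)-q_L(N+m)}m-C_\rho\eta.$$
Let $L\to\infty$ and then $\eta\to0$. Lemma 4 gives
$$\limsup\log z_N\le-\bar q'_-(\rho)\le-\bar q'_+(\rho)\le\liminf\log z_{N+1}.$$
By (13) with $M=N$, these four numbers are equal, $\log z_N$ converges to their common value, and $\sigma_N\to0$. ∎

Now let $\rho>0$, and let $\mu_n\to\mu$ along a subsequence. Define $\mu'_n$ like $\mu_n$, but with $N_n-1$ particles. The last of the $N_n$ particles is uniformly distributed, so deleting it changes $\gamma_B$ with probability at most $|B|/L_n^d$. For bounded $B$-local $F$ we obtain
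$$|\mu_n(F)-\mu'_n(F)|\le\big(2|B|/L_n^d+\sigma_{N_n}\big)\sup|F|\to0.$$
Hence $\mu'_n(F)\to\mu(F)$ for every bounded local $F$.

**The insertion identity.** For $\gamma\in\Gamma$ write $W(x,\gamma)=\sum_{y\in\gamma}\phi(x-y)$. On periodic configurations this agrees with the earlier definition. Let $F(p,\gamma)$ be bounded, measurable, $B$-local in $\gamma$, and zero unless $x\in B$. For large $n$, singling out one particle gives
$$\mu_n\Big(\sum_{p\in\gamma}F(p,\gamma\setminus p)\Big)=z_{N_n}\int\mu'_n\big(F(p,\cdot)\,e^{-\beta W(x,\cdot)}\big)\,dp.\tag{14}$$
The left side converges by Lemma 3.

For the right side, let $W_R$ be the part of $W$ coming from $|y-x|\le R$. For $\nu=\mu'_n$, (4) and the bound on the intensity give
$$\nu\big(e^{2\beta\sum_y\psi(x-y)}\big)\le C,\qquad\nu\Big(\sum_{|y-x|>R}|\phi(x-y)|\Big)\le\bar\rho\int_{|u|>R}|\phi|.$$
These bounds also hold for $\nu=\mu$, because both integrands are increasing limits of bounded local functions. The map $t\mapsto e^{-\beta t}\wedge K$ is $\beta K$-Lipschitz, so
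$$\nu\big(|e^{-\beta W}-e^{-\beta W_R}\wedge K|\big)\le\frac CK+\beta K\bar\rho\int_{|u|>R}|\phi|.$$
This is uniformly small if we take first $K$ and then $R$ large. Since $e^{-\beta W_R}\wedge K$ is bounded and local, the integrand on the right of (14) converges for every $p$. It is also uniformly bounded. Therefore
$$\mu\Big(\sum_{p\in\gamma}F(p,\gamma\setminus p)\Big)=z\int\mu\big(F(p,\cdot)\,e^{-\beta W(x,\cdot)}\big)\,dp.\tag{15}$$
By the monotone class theorem, (15) holds for all measurable $F\ge0$.

**The Gibbs property.** Equation (15) is the Georgii–Nguyen–Zessin characterization of Gibbs measures [5, 13]. The implication we need is short. For a bounded Borel set $\Lambda$, a function $G\ge0$ and $k\ge1$, (15) gives
$$\mu\big(G\,1_{\{\#\gamma_\Lambda=k\}}\big)=\frac zk\int_{\Lambda\times\mathbb R^d}\mu\big(G(\gamma\cup p)\,e^{-\beta W(x,\gamma)}1_{\{\#\gamma_\Lambda=k-1\}}\big)\,dp.$$
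Iterating and summing over $k$,
$$\mu(G)=\int_{\{\gamma_\Lambda=\emptyset\}}\sum_{k\ge0}\frac{z^k}{k!}\int_{(\Lambda\times\mathbb R^d)^k}G(\gamma\cup\{p_1,\dots,p_k\})\,e^{-\beta\sum_{i<j}\phi(x_i-x_j)-\beta\sum_iW(x_i,\gamma)}\,dp_1\cdots dp_k\,\mu(d\gamma).$$
So, given the configuration outside $\Lambda$, the configuration inside has the grand canonical distribution with activity $z$. This is the definition of a Gibbs measure.

Finally, $\mu$ inherits translation invariance from the $\mu_n$. The particle numbers $n_r$ in the unit cubes centred at $r\in\mathbb Z^d$ are square integrable by (6). The multiparameter ergodic theorem gives
$$\sup_{R\ge1}R^{-d}\sum_{|r|\le R}n_r^2<\infty\qquad\mu\text{-a.s.},$$
which is temperedness. The theorem is proved. ∎

## Appendix: equilibrium processes exist under (H1) and (H2)

This appendix is not needed to recover the results of [1]. Fix $L$ and $N$, and put $\mathsf p=e^{-\beta U}/Z_N$ and $a=-\nabla U$.

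The gradient $\nabla\phi$ is integrable away from $0$, so $\phi_L\in W^{1,1}_{\rm loc}(\mathbb T\setminus\{0\})$. By (1), $\int_{\mathbb T}|\nabla\phi_L|e^{-\beta\phi_L}<\infty$. The functions $e^{-\beta(\phi_L\wedge K)}$ are constant near $0$ and converge to $e^{-\beta\phi_L}$ in $W^{1,1}(\mathbb T)$. The product rule for bounded Sobolev functions then gives $\mathsf p\in W^{1,1}(\mathbb T^N)$ and $\nabla\mathsf p=\beta a\mathsf p$.

Mollify with the heat kernel to obtain smooth positive probability densities $\mathsf p_k\to\mathsf p$ in $W^{1,1}$. The Langevin equation with the smooth force $a_k=\nabla\mathsf p_k/(\beta\mathsf p_k)$ has a stationary solution with marginal $\mathsf p_k\,dx\otimes\mathfrak m^{\otimes N}$. For every continuous vector field $\tilde a$,
$$\int|a_k-\tilde a|\,\mathsf p_k=\int|\beta^{-1}\nabla\mathsf p_k-\tilde a\,\mathsf p_k|\to\int|a-\tilde a|\,\mathsf p,$$
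and the limit can be made arbitrarily small by the choice of $\tilde a$. As in (10), the time integrals of $a_k(x_t)$ and $v_t$ are tight. Hence so are the laws of $(x,v,w)$.

In any limit, the marginals of $(x,v)$ are canonical, $dx=v\,dt$, and $w$ is a Brownian motion for the joint filtration. Moreover,
$$E\Big[1\wedge\Big|v_t-v_0-\int_0^t(\tilde a(x_s)-\kappa v_s)\,ds-\sqrt{2\kappa/\beta}\,w_t\Big|\Big]\le t\int|a-\tilde a|\,\mathsf p.$$
Letting $\tilde a\to a$ in $L^1(\mathsf p\,dx)$ shows that the limit is an equilibrium process. ∎
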